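\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}
\newcommand{\uq}{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\ufin}{U_q(\mathfrak{sl}_2)}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}

\title{The Level-$0$ Action of $\uq$ on Level-$1$ Modules\\ by Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the level-$0$ action of Jimbo, Kedem, Konno, Miwa
and Petersen on the level-$1$ modules of $\uq$ is well defined. A partial
fraction expansion shows that the generator $f_0$ is one mode of a fused pair
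of vertex operators. The case of $e_0$ then follows from the representation
theory of $\ufin$.
\end{abstract}

\section{Introduction}

Let $\cH$ be the sum of the two level-$1$ integrable highest weight modules of
$\uq$. Jimbo, Kedem, Konno, Miwa and Petersen found a second action on $\cH$,
of level $0$ \cite[Theorem 13]{JKKMP}. The purpose of this paper is to prove
their theorem in an elementary way. We begin with its background and the
existing proofs.

The classical counterpart is the Yangian symmetry of level-$1$ modules. It was
suggested by spin chains with long-range interaction \cite{HHTBP,BGHP} and
realized on the spinon basis in \cite{BPS,BLS}. For the $q$-analogue, one
writes down the evaluation action on products of $N$ vertex operators and,
following \cite{BGHP,CP}, substitutes Cherednik operators for the spectral
parameters. The products span $\cH$ but are linearly dependent, and the whole
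problem is to see that the formulas are consistent.

In \cite{JKKMP} this is done by finding all the linear relations, with the
help of two completions and of the normal ordering and character count of
\cite{FIJKMY}, and then testing each relation. The hard one is the fusion
relation, which links $N$ to $N-2$. The test is written out for $N\le6$, and
the general case is reported to have been checked similarly. The sequel
\cite{JKKMP2} refers back to that argument. A different construction of
level-$0$ actions, on semi-infinite wedges, is given in \cite{TU,STU}.

The work closest to ours is that of Miki \cite{Miki}. He starts from a vertex
representation of the quantum toroidal algebra of $\mathfrak{sl}_{n+1}$,
$n\ge2$, and shows that the resulting level-$0$ action is given on products of
vertex operators by the formulas of \cite{JKKMP}. His proof uses completed
tensor products, bosonized intertwiners and a twist of Drinfeld's coproduct by
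a Gauss factor of the universal $R$-matrix, and it assumes a triangular
decomposition of the toroidal algebra.

From \cite{BPS,Miki} we take the idea of producing an operator on $\cH$ first
and computing its action afterwards. This removes the need to know all the
relations. We use no completion, character formula, bosonization or toroidal
algebra, and we treat all $N$ at once. Besides the classical relations between
two vertex operators, the proof rests on two points.

(i) Put two extra vertex operators, at $q^4w$ and $q^2w$, in front of a
product of $N$. After normalization this is a rational function of $w$ with
$N$ simple poles. The fusion relation gives one residue, and the commutation
relation determines the others. Their sum is the formula for $f_0$. The model
for this is the free field realization of the Macdonald operator \cite{AMOS}.

(ii) Nothing has to be computed for $e_0$. We use instead the familiar argument
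behind the Lefschetz decomposition. It is in the spirit of the theorem of
\cite{BT} that a finite-dimensional irreducible module is determined by the
action of a Borel subalgebra.

\section{Vertex operators}

This section collects standard material, in the conventions of
\cite{JM,JKKMP}. The number $q\in\C$ satisfies $0<|q|<1$.

\subsection{Evaluation modules and Hecke operators}

Let $U'\subset\uq$ be generated by $e_i,f_i,t_i^{\pm1}$ $(i=0,1)$, with
\[
\Delta(e_i)=e_i\otimes1+t_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes t_i^{-1}+1\otimes f_i,\qquad
\Delta(t_i)=t_i\otimes t_i .
\]
By $\ufin$ we mean the subalgebra with $i=1$. On $V=\C v_+\oplus\C v_-$ its
generators act by $ev_-=v_+$, $fv_+=v_-$, $ev_+=fv_-=0$ and
$tv_\pm=q^{\pm1}v_\pm$. Put
\[
E_j=t^{\otimes(j-1)}\otimes e\otimes1^{\otimes(N-j)},\qquad
F_j=1^{\otimes(j-1)}\otimes f\otimes(t^{-1})^{\otimes(N-j)} .
\]
For $a=(a_1,\dots,a_N)\in(\C^\times)^N$, the evaluation representation $\pi_a$
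of $U'$ on $V^{\otimes N}$ is given on $\ufin$ by the opposite coproduct, and
by
\begin{equation}\label{eval}
\pi_a(e_0)=\sum_{j=1}^Na_jF_j,\qquad
\pi_a(f_0)=\sum_{j=1}^Na_j^{-1}E_j,\qquad
\pi_a(t_0)=(t^{-1})^{\otimes N}.
\end{equation}

Define $S\in\End(V\otimes V)$ by $S(v_\ve\otimes v_\ve)=-q^{-1}v_\ve\otimes v_\ve$ and
\[
S(v_+\otimes v_-)=(q-q^{-1})v_+\otimes v_--v_-\otimes v_+,\qquad
S(v_-\otimes v_+)=-v_+\otimes v_- .
\]
Let $S_j$ be $S$ acting in the factors $j,j+1$. One checks on the basis that
$S(t\otimes e)=(e\otimes1)S$, whence
\begin{equation}\label{SE}
S_1\cdots S_{j-1}E_j=E_1S_1\cdots S_{j-1}.
\end{equation}
On functions of $z=(z_1,\dots,z_N)$, let $K_j$ exchange $z_j$ and $z_{j+1}$,
and put
\begin{equation}\label{G}
G_j^{\pm1}=B_{j,j+1}(K_j-1)+q^{\pm1},\qquad
B_{j,k}=\frac{q^{-1}z_j-qz_k}{z_j-z_k}.
\end{equation}
The $S_j$ satisfy the braid relations and $S_j-S_j^{-1}=q-q^{-1}$, and so do
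the $G_j$ \cite{BGHP}.

We shall deal with functions $\psi(z)$ whose values are linear maps defined on
$V^{\otimes N}$. The value on $v_{\ve_1}\otimes\cdots\otimes v_{\ve_N}$ is
written $\psi_{\ve_1\cdots\ve_N}$. Operators in $z$ act on $\psi$ from the
left, and $A\in\End V^{\otimes N}$ acts from the right by composition. The two
actions commute. We say that $\psi$ satisfies the \emph{commutation relation}
if, for $1\le j<N$,
\begin{equation}\label{comm}
G_j\psi=\psi S_j,\quad\text{or equivalently}\quad
(q^{-1}z_j-qz_{j+1})K_j\psi=\psi\,(z_jS_j^{-1}-z_{j+1}S_j).
\end{equation}

\subsection{Products of two vertex operators}

Let $\cH=V(\Lambda_0)\oplus V(\Lambda_1)=\bigoplus_{r\le0}\cH_r$ carry the
homogeneous grading, with highest weight vectors $\ket0,\ket1\in\cH_0$. The
type I vertex operator \cite{FR,DFJMN,JM} has components
$\Phi_\ve(z)=\sum_n\Phi_{\ve,n}z^{-n}$. (It is denoted by
$\tilde\Phi^*_\ve(z)$ in \cite{JKKMP}.) The operator $\Phi_{\ve,n}$ sends
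$V(\Lambda_i)$ to $V(\Lambda_{1-i})$ and $\cH_r$ to $\cH_{r+n}$. The
normalization is $\Phi_{+,0}\ket0=\ket1$, $\Phi_{-,0}\ket1=\ket0$. The defining
intertwining property, iterated $N$ times, reads
\begin{equation}\label{int}
x\cdot\bigl(\Phi(z_1)\cdots\Phi(z_N)\bigr)[v]
=\sum\bigl(\Phi(z_1)\cdots\Phi(z_N)\bigr)[\pi_z(x_{(2)})v]\cdot x_{(1)}
\end{equation}
for $x\in U'$ and $v\in V^{\otimes N}$, where
$\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$. Set
\[
\eta(z)=\prod_{n\ge0}\frac{1-q^{4n+6}z}{1-q^{4n+4}z},\qquad
\phi(z_1,z_2)=\frac{\Phi(z_1)\Phi(z_2)}{\eta(z_2/z_1)},
\]
and $c_{+-}=-q$, $c_{-+}=1$, $c_{++}=c_{--}=0$. Note that
\begin{equation}\label{eta}
\frac1{\eta(z)\eta(q^2z)}=1-q^4z .
\end{equation}
We quote the commutation and inversion relations for two vertex operators.

\begin{prop}[\cite{DFJMN,JM}]\label{two}
The matrix elements of $\phi(z_1,z_2)$ are Laurent polynomials. On
$V(\Lambda_i)$, the function $z_1^i\phi(z_1,z_2)$ satisfies \eqref{comm}, and
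$\phi_{\ve\ve'}(q^2z,z)=(-q)^{-i}c_{\ve\ve'}\,\mathrm{id}$.
\end{prop}

The constants can be checked as follows. The nonzero two-point functions are
\[
\bra0\phi_{+-}\ket0=-q,\quad \bra0\phi_{-+}\ket0=1,\quad
\bra1\phi_{+-}\ket1=1,\quad \bra1\phi_{-+}\ket1=-qz_2/z_1 .
\]
By \eqref{int}, every matrix element of $\phi$ on $V(\Lambda_i)$ has the form
$\bra i\phi\ket i\,\pi_{z_1,z_2}(y)$, where $y\in U'$ depends only on the two
vectors. The matrix $z_1S^{-1}-z_2S$ intertwines $\pi_{z_2,z_1}$ with
$\pi_{z_1,z_2}$, and $c$ is an invariant form for $\pi_{q^2z,z}$. So it
suffices to verify the relations on the four functions above.

\subsection{Spanning vectors and their relations}

The generating series of \cite{JKKMP}, applied to the vacuum, is
\begin{equation}\label{phiN}
\varphi^{(N)}(z)=
\frac{\prod_{j=1}^Nz_j^{\lfloor(N-j)/2\rfloor}}{\prod_{j<k}\eta(z_k/z_j)}\,
\Phi(z_1)\cdots\Phi(z_N)\ket0\qquad(N\ge0).
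\end{equation}
Each coefficient is a finite sum, since $\cH_r=0$ for $r>0$. For fixed $N$, the
component in $\cH_r$ is homogeneous in $z$. The next facts appear in
\cite[\S2]{JKKMP}, and we include their proof.

\begin{prop}\label{many}
\begin{enumerate}
\item[(a)] $\varphi^{(N)}$ is a power series in $z_1,\dots,z_N$ and satisfies
\eqref{comm}.
\item[(b)] (Fusion.) At $z_j=q^2z_{j+1}$ we have
\[
\varphi^{(N)}_{\ve_1\cdots\ve_N}
=c_{\ve_j\ve_{j+1}}\prod_{l<j}(z_l-q^4z_{j+1})
\prod_{l>j+1}\bigl(-q(z_{j+1}-q^2z_l)\bigr)\cdot\varphi^{(N-2)},
\]
where $\varphi^{(N-2)}$ carries the remaining variables and indices.
\item[(c)] The coefficients of the $\varphi^{(N)}$, $N\ge0$, span $\cH$, and
$x\varphi^{(N)}=\varphi^{(N)}\pi_z(x)$ for $x\in\ufin$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $N-j-1=2m+i$ with $i\in\{0,1\}$, so that $\Phi(z_j)\Phi(z_{j+1})$ acts on
$V(\Lambda_i)$. Then $\varphi^{(N)}$ arises from $\varphi^{(N-2)}$ by inserting
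$z_j^i\phi(z_j,z_{j+1})$ and multiplying by
\begin{equation}\label{factor}
(z_jz_{j+1})^m\prod_{l<j}\frac{z_l}{\eta(z_j/z_l)\eta(z_{j+1}/z_l)}
\prod_{l>j+1}\frac1{\eta(z_l/z_j)\eta(z_l/z_{j+1})} .
\end{equation}
Take a matrix element, and in it the coefficient of a monomial in the other
variables. As $\cH_r=0$ for $r>0$, this is a finite sum of matrix elements of
$z_j^i\phi(z_j,z_{j+1})$ times symmetric Laurent polynomials in $z_j,z_{j+1}$.
So Proposition \ref{two} gives \eqref{comm}. It also gives (b), by \eqref{eta}
and the identity $(q^2z^2)^m(q^2z)^i(-q)^{-i}=(-qz)^{N-j-1}$.

Clearly $\varphi^{(N)}$ has no negative powers of $z_N$. Multiplying a Laurent
polynomial by $q^{-1}z_j-qz_{j+1}$ does not change its lowest power of
$z_{j+1}$. Hence, by \eqref{comm}, if $\varphi^{(N)}$ has no negative powers of
$z_{j+1}$, then neither does $K_j\varphi^{(N)}$. This proves (a) by descending
induction on $j$.

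The scalar factor in \eqref{phiN} is invertible. So the span in (c) is that of
the vectors $\Phi_{\ve_1,n_1}\cdots\Phi_{\ve_N,n_N}\ket0$, and it contains
$\ket0$ and $\ket1$. Applying $f_0$ to $\Phi_{-,0}\ket1=\ket0$ gives
$f_0\ket0=\Phi_{+,-1}\Phi_{+,0}\ket0$, while $e_0,e_1,f_1$ kill $\ket0$. By
\eqref{int} the span is therefore $U'$-stable, hence equal to $\cH$. The last
assertion is \eqref{int} applied to the $\ufin$-invariant vector $\ket0$.
\end{proof}

\section{The level-0 action}

\subsection{Cherednik operators}

Let $p=q^4$, and define
\begin{equation}\label{Y}
(Z\psi)(z)=\psi(pz_N,z_1,\dots,z_{N-1}),\qquad
Y_j=G_j^{-1}\cdots G_{N-1}^{-1}\,Z\,G_1\cdots G_{j-1}.
\end{equation}
The $Y_j$ commute with one another \cite{Ch,BGHP}. They act invertibly on the
space $P_{N,d}$ of homogeneous polynomials of degree $d$ in $z_1,\dots,z_N$.
Let $\hat Y_j$ be the transposed operators on $P_{N,d}^*$. The defining
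relations of $U'$ hold for $\pi_a$ identically in $a$. So the substitution
\begin{equation}\label{aj}
a_j=q^{N-1}\hat Y_j^{-1}
\end{equation}
in \eqref{eval} makes $P_{N,d}^*\otimes V^{\otimes N}$ a finite-dimensional
$U'$-module of level $0$. Put
\[
M=\bigoplus_{N,d\ge0}P_{N,d}^*\otimes V^{\otimes N},\qquad
\rho:M\to\cH,\quad \rho(\lambda\otimes v)=\lambda\bigl(\varphi^{(N)}(z)[v]\bigr).
\]
Here $\lambda\in P_{N,d}^*$ is applied to the part of degree $d$. By
Proposition \ref{many}(c), $\rho$ is surjective and $\ufin$-linear. We have to
show that $\Ker\rho$ is stable under $f_0$ and $e_0$.

\subsection{The generator $f_0$}

Since $c_{++}=0$, the matrix elements of $\phi_{++}(w_1,w_2)$ are divisible by
$w_1-q^2w_2$. Define
\begin{equation}\label{X}
X(w)=\left.\frac{\phi_{++}(w_1,w_2)}{w_1-q^2w_2}\right|_{w_1=q^4w,\ w_2=q^2w},
\qquad
X_0=(-q)^iq^2\,[w^{-1}]X(w)\quad\text{on }V(\Lambda_i),
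\end{equation}
where $[w^{-1}]$ takes the coefficient of $w^{-1}$. By homogeneity, $X_0$ is an
operator on $\cH$ preserving each $\cH_r$.

\begin{prop}\label{key}
For every $N\ge0$,
\[
X_0\,\varphi^{(N)}=q^{1-N}\sum_{j=1}^NY_j\varphi^{(N)}E_j .
\]
In other words, $\rho(f_0u)=X_0\rho(u)$ for all $u\in M$.
\end{prop}

We prove this in Section 4, after drawing the conclusion.

\subsection{The generator $e_0$}

The elements $e_0,f_0,t_0^{\pm1}$ generate a second copy of quantum
$\mathfrak{sl}_2$.

\begin{lem}\label{lef}
Let $L=\bigoplus_{n\in\Z}L_n$ be a finite-dimensional module over this copy,
with $t_0=q^n$ on $L_n$. Let $L'=\bigoplus_nL'_n$ be a graded subspace such
that $f_0L'\subset L'$ and $\dim L'_n=\dim L'_{-n}$ for all $n$. Then
$e_0L'\subset L'$.
\end{lem}

\begin{proof}
As $q$ is not a root of unity, $L$ is completely reducible. Hence, for
$n\ge0$, the map $f_0^n:L_n\to L_{-n}$ is bijective, and $e_0$ kills every
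$u\in L_n$ with $f_0^{n+1}u=0$. Comparing dimensions, we get
$f_0^nL'_n=L'_{-n}$.

Given $u\in L'_n$ with $n\ge0$, we can thus choose $u'\in L'_{n+2}$ with
$f_0^{n+2}u'=f_0^{n+1}u$. Then $u-f_0u'\in L'_n\cap\Ker e_0$. By descending
induction on $n\ge0$, the spaces $L'_n$ and $L'_{-n}=f_0^nL'_n$ are spanned by
vectors $f_0^lu$, where $u\in L'$ is a weight vector with $e_0u=0$. For $l>0$,
the vector $e_0f_0^lu$ is a multiple of $f_0^{l-1}u\in L'$.
\end{proof}

\begin{thm}\label{main}
The formulas \eqref{eval}, with \eqref{aj}, \eqref{Y} and $p=q^4$, define a
level-$0$ action of $U'$ on $\cH$. That is, $\cH$ has a unique $U'$-module
structure which extends the given action of $\ufin$ and satisfies
$t_0=t_1^{-1}$ and
\begin{equation}\label{action}
e_0\varphi^{(N)}=q^{N-1}\sum_{j=1}^NY_j^{-1}\varphi^{(N)}F_j,\qquad
f_0\varphi^{(N)}=q^{1-N}\sum_{j=1}^NY_j\varphi^{(N)}E_j
\end{equation}
for all $N\ge0$. In this structure $f_0$ acts as $X_0$.
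\end{thm}

\begin{proof}
Let $L$ be a finite sum of summands $P_{N,d}^*\otimes V^{\otimes N}$ of $M$,
and let $L'=L\cap\Ker\rho$. Then $L'$ is a finite-dimensional module over
$e_1,f_1,t_1^{\pm1}$. Since $t_0=t_1^{-1}$, it is graded and
$\dim L'_n=\dim L'_{-n}$. It is stable under $f_0$ by Proposition \ref{key},
hence under $e_0$ by Lemma \ref{lef}. Every element of $M$ lies in such an $L$.
So $\Ker\rho$ is a submodule, and $\cH\simeq M/\Ker\rho$ is a $U'$-module of
level $0$. The formulas \eqref{action} express the $U'$-linearity of $\rho$,
and uniqueness holds because $\rho$ is surjective.
\end{proof}

\noindent\emph{Remark.} This is Theorem 13 of \cite{JKKMP}. There the
generators act by the right hand sides of \eqref{action} on a series $F(z)$
with coefficients in a completed tensor space, and the map $\hat\rho_0$ from
that space to $\cH$ sends $F(z)$ to $\varphi^{(N)}(z)$. Thus \eqref{action}
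says that $\hat\rho_0$ intertwines them with operators on $\cH$. In particular
they preserve its kernel, fusion relations included. The formulas assign no
operator to $q^d$. The algebra that acts is $U'$, as is made explicit in
\cite{JKKMP2}.

\section{Proof of Proposition \ref{key}}

The operator $X_0$ preserves the degree and raises the weight, so
$X_0\ket0=0$. This is the case $N=0$. From now on $N\ge1$ and
$\varphi=\varphi^{(N)}$. We apply to all vectors an arbitrary linear form
supported on one $\cH_r$, and omit it from the notation. Then $\varphi^{(N)}$
and $\varphi^{(N+2)}$ are polynomials.

\subsection{A sum that satisfies the commutation relation}

The following is a variant of the calculation by which Chari and Pressley
\cite{CP} pass from Hecke algebras to quantum affine algebras.

\begin{lem}\label{sum}
Suppose that $G_l\psi=\psi S_{l+1}$ for $1\le l\le N-2$. Then
\[
\Sigma\psi=\sum_{j=1}^NG_j^{-1}\cdots G_{N-1}^{-1}\,\psi\,S_1\cdots S_{j-1}
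\]
satisfies \eqref{comm}.
\end{lem}

\begin{proof}
Call the $j$-th term $T_j$, and fix $l$ with $1\le l<N$.

If $j>l+1$, then $G_l$ commutes with $G_j^{-1}\cdots G_{N-1}^{-1}$, and
$S_{l+1}S_1\cdots S_{j-1}=S_1\cdots S_{j-1}S_l$. If $j<l$, then
$G_lG_j^{-1}\cdots G_{N-1}^{-1}=G_j^{-1}\cdots G_{N-1}^{-1}G_{l-1}$, and $S_l$
commutes with $S_1\cdots S_{j-1}$. In both cases the hypothesis gives
$G_lT_j=T_jS_l$.

The two remaining terms are $T_l=G_l^{-1}A$ and $T_{l+1}=AS_l$, with the same
$A$. By the quadratic relations,
\[
G_l(T_l+T_{l+1})-(T_l+T_{l+1})S_l=A(1-S_l^2)+(G_l-G_l^{-1})AS_l=0.\qedhere
\]
\end{proof}

\subsection{Comparison of poles}

We construct two rational functions $\Theta$ and $W$ of $w$, over the field
$\C(z)$ and with values in $(V^{\otimes N})^*$. Both satisfy \eqref{comm} in
$z$, and their only finite poles are at most simple poles at $w=z_1,\dots,z_N$.
The symbol $[w^{-1}]$ will refer to the expansion at $w=\infty$. Put
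\[
R=\prod_{l=2}^NB_{1,l}\cdot\varphi(q^4z_1,z_2,\dots,z_N)E_1 .
\]

\medskip\noindent\emph{Step 1: the vertex operator side.} Define
\[
\Omega_{\ve_1\cdots\ve_N}(w_1,w_2;z)
=\frac{\varphi^{(N+2)}_{++\ve_1\cdots\ve_N}(w_1,w_2,z)}{w_1-q^2w_2},\qquad
\Theta=\frac{\Omega(q^4w,q^2w;z)}{\prod_{l=1}^N(w-z_l)} .
\]
Fusion of $w_1$ with $w_2$ shows that $\Omega$ is a polynomial. The denominator
of $\Theta$ is symmetric in $z$, so $\Theta$ satisfies \eqref{comm} by
Proposition \ref{many}(a).

Write $N=2m+i$ with $i\in\{0,1\}$. By \eqref{factor} for the pair $w_1,w_2$,
and by \eqref{eta},
\[
\Omega(q^4w,q^2w;z)=(q^6w^2)^m(q^4w)^i\prod_{l=1}^N(1-z_l/w)\cdot X(w)\varphi(z).
\]
So $\Theta$ expands at $w=\infty$ as $q^{3N+i}X(w)\varphi(z)$, and
\begin{equation}\label{inf1}
[w^{-1}]\Theta=(-1)^Nq^{3N-2}X_0\varphi .
\end{equation}

Next fuse $w_2$ with $z_1$. At $w_2=q^2z_1$, the factor $w_1-q^4z_1$ in
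Proposition \ref{many}(b) cancels the denominator of $\Omega$. Since
$c_{+\ve_1}=-q\,\delta_{\ve_1,-}$, this leaves
\[
\Omega(w_1,q^2z_1;z)=(-q)^N\prod_{l=2}^N(z_1-q^2z_l)\cdot
\varphi(w_1,z_2,\dots,z_N)E_1 .
\]
Putting $w_1=q^4z_1$, we find that the residue of $\Theta$ at $w=z_1$ is
$(-1)^Nq^{2N-1}R$.

\medskip\noindent\emph{Step 2: the Hecke algebra side.} Define
\[
W=\Sigma\psi,\qquad \psi=\frac{(Z\varphi)E_1}{w-z_N}.
\]
For $1\le l\le N-2$ we have $G_lZ=ZG_{l+1}$. Moreover $G_l$ commutes with
$z_N$, and $S_{l+1}$ commutes with $E_1$. So Lemma \ref{sum} applies, and $W$
satisfies \eqref{comm}. By \eqref{SE} and \eqref{comm},
\[
\varphi E_1S_1\cdots S_{j-1}=\varphi S_1\cdots S_{j-1}E_j
=G_1\cdots G_{j-1}\varphi E_j .
\]
Therefore
\begin{equation}\label{inf2}
[w^{-1}]W=\Sigma\bigl((Z\varphi)E_1\bigr)=\sum_{j=1}^NY_j\varphi E_j .
\end{equation}

Expand each $G_l^{-1}$ in $W$ as $B_{l,l+1}K_l+(q^{-1}-B_{l,l+1})$. Every term
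then has a single denominator involving $w$, of the form $w-z_k$. It is $w-z_1$
only when all of $K_1,\dots,K_{N-1}$ occur, that is, only in the term
\[
B_{1,2}K_1\cdots B_{N-1,N}K_{N-1}\psi
=\prod_{l=2}^NB_{1,l}\cdot\frac{\varphi(pz_1,z_2,\dots,z_N)E_1}{w-z_1}.
\]
Since $p=q^4$, the residue of $W$ at $w=z_1$ is $R$.

\medskip\noindent\emph{Step 3.} The difference
\[
D=\Theta-(-1)^Nq^{2N-1}W
\]
satisfies \eqref{comm} and has no pole at $w=z_1$. Suppose that $D$ has no pole
at $w=z_j$, where $j<N$. The coefficients in \eqref{comm} do not involve $w$,
so $K_jD$ has no pole at $w=z_j$. This means that $D$ has no pole at
$w=z_{j+1}$. By induction $D$ is a polynomial in $w$, and so $[w^{-1}]D=0$. By
\eqref{inf1} and \eqref{inf2},
\[
q^{3N-2}X_0\varphi=q^{2N-1}\sum_{j=1}^NY_j\varphi E_j .
\]
This proves Proposition \ref{key}, and with it Theorem \ref{main}.\qed

\end{document}
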